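# Catching Several Robbers in a Digraph: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puchala and Rabinovich proved that $r\cdot k$ cops can catch $r$ visible robbers monotonically on every digraph of DAG-width $k$, even if the robbers may jump to each other. They deduced that parity games with bounded imperfect information are in PTIME on graphs of bounded DAG-width. We give a short, self-contained proof of their bound. The cops keep a single invariant: the territory of the robbers is a union of at most $r$ layers taken from one play against one robber. Choosing such a union of least weight and counting the robbers shows that the cops always have a next move.

## 1 Introduction

A controller that sees the state of a system only through imprecise sensors is naturally modelled as a player in a parity game with imperfect information. Reif's powerset construction [7] turns such a game into one with perfect information, whose positions are the sets of states that the controller considers possible. If these sets have at most $r$ elements, for a fixed $r$, then the new game has polynomial size. One would like it to inherit the structural simplicity of the original graph as well.

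For DAG-width [1], Puchala and Rabinovich [4] showed that it does. The DAG-width $\mathrm{dw}(G)$ is the number of cops needed to catch a visible robber on $G$ monotonically, that is, without letting him regain lost ground. One robber on the powerset graph behaves like $r$ robbers on $G$ who may jump to each other. This leads to a cop number $\mathrm{dw}_r(G)$; a related game on undirected graphs is due to Richerby and Thilikos [8]. The main theorem of [4] is

$$\mathrm{dw}_r(G)\le r\cdot \mathrm{dw}(G).$$

The difficulty is monotonicity, which in this game can cost additional cops [3]. If every robber is chased by a separate team, then a cop placed against one robber may be within reach of another, and cannot be lifted again. The proof in [4] overcomes this with a strategy that stores and updates a sequence of play histories. It uses three normal forms for strategies, seven invariants and fourteen further auxiliary statements. The result is taken up again in [5, 6], and [6] calls its proof the technically most involved one of that paper. We know of no proof along other lines.

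The algorithmic consequence can be reached in other ways. A second route in [6] goes through non-monotone DAG-width, and a recent preprint [9] states polynomial bounds for solving all parity games with perfect information. Neither of these results gives the inequality, and we use neither.

Here we prove the inequality, for the same game and with the same constant, from the definition of the game. We keep two ideas of [4]: all teams work along a single play against one robber, and each team guards only a part of its territory in that play. Our *frames* and *layers* correspond to the prefix-ordered histories and the sets of omitted vertices used there. Describing a strategy by guarded sets that shrink in elementary steps is in the spirit of the nice DAG-decompositions of [1]. Extremal choices are familiar in graph searching from the work of Bienstock and Seymour [2].

What is new is that no history is stored and no team is assigned to a robber. We only ask that the territory of the robbers *admits* a decomposition into layers. This property survives every move of the robbers for a trivial reason, so jumps need no treatment. To find a move for the cops, we take a decomposition of least weight and show that, if it offers no move, there are at least $r+1$ robbers.

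The whole proof is in Section 4 and needs only the definitions in Section 2.2. Section 3 derives the consequence for parity games.

## 2 Preliminaries

Throughout, $G=(V,E)$ is a finite directed graph and $r\ge1$. We write $\mathrm{Reach}_{G-U}(R)$ for the set of vertices reachable from $R$ by a path, possibly of length $0$, that avoids $U$. We abbreviate $X\setminus\{x\}$ to $X-x$.

### 2.1 Parity games and the powerset construction

In a parity game with imperfect information on $G$, the edges are labelled by actions, and player 0 sees the current vertex only up to an equivalence relation $\sim$. He can observe the colours, whose turn it is, and which actions he has; see [6, Section 2.1]. The imperfect information has *size at most $r$* if every $\sim$-class has at most $r$ elements. The following two known results are used only in Section 3.

**Theorem 1** ([7]; see [6, Section 2.2]). *Fix $r$. From a parity game on $G$ with imperfect information of size at most $r$ one can compute in polynomial time a parity game with perfect information that player 0 wins if and only if he wins the given game. In the new game, the player to move picks an action and player 1 picks an edge with that action. The vertices of its graph $\overline G$ are nonempty subsets of $\sim$-classes, and*

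**(Pred)** *for every edge $(S,S')$ of $\overline G$, every vertex of $S'$ has a $G$-predecessor in $S$.*

**Theorem 2** ([1]). *For every fixed $m$, ordinary parity games with perfect information on graphs of DAG-width at most $m$ are solvable in polynomial time.*

### 2.2 Cops and several robbers

A position of the game with $k$ cops and $r$ robbers is a pair $(U,R)$ of disjoint vertex sets with $|U|\le k$ and $|R|\le r$. Its *territory* is $\mathrm{Reach}_{G-U}(R)$. The robbers choose an initial position $(\emptyset,R)$. In a round starting at $(U,R)$, the cops announce a set $U'$ with $|U'|\le k$. The robbers then choose

$$R'\subseteq \mathrm{Reach}_{G-(U\cap U')}(R)\setminus U' \quad\text{with } |R'|\le r,$$

and the next position is $(U',R')$. The cops' move is *monotone* if $\mathrm{Reach}_{G-(U\cap U')}(R)$ contains no vertex of $U\setminus U'$. The cops win if they reach a position with $R=\emptyset$ by monotone moves. As there are finitely many positions, whenever they can force a win they can do so in a bounded number of rounds.

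The least $k$ for which the cops win from every initial position is $\mathrm{dw}_r(G)$. The *DAG-width* of $G$ is $\mathrm{dw}(G)=\mathrm{dw}_1(G)$.

## 3 Bounded imperfect information and DAG-width

Consider a parity game on $G$ with imperfect information of size at most $r$. Both results of this section are from [4], as is the simulation in the first proof.

**Lemma 3.** $\mathrm{dw}(\overline G)\le 2^{r-1}\cdot\mathrm{dw}_r(G)$.

*Proof.* For $U\subseteq V$, let $\overline U$ be the set of vertices of $\overline G$ that meet $U$. Then $|\overline U|\le2^{r-1}|U|$. The cops on $\overline G$ simulate a winning strategy against $r$ robbers on $G$. A position $(U,S)$ on $G$ stands for cops on $\overline U$ and a robber on $S$. When the strategy announces $U'$, they announce $\overline{U'}$.

Let $S'$ be reachable from $S$ in $\overline G-(\overline U\cap\overline{U'})$. All sets on such a path are disjoint from $U\cap U'$. Applying (Pred) backwards along the path gives $S'\subseteq\mathrm{Reach}_{G-(U\cap U')}(S)$. The move on $G$ is monotone, so $S'\cap U=\emptyset$, and hence the move on $\overline G$ is monotone. If the robber stops on $S'$, then also $S'\cap U'=\emptyset$, so $S'$ is a legal nonempty answer on $G$. The play on $G$ cannot go on forever, so the robber is caught. □

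**Theorem 4.** *For fixed $k$ and $r$, parity games with imperfect information of size at most $r$ on graphs of DAG-width at most $k$ are solvable in polynomial time.*

*Proof.* Lemma 3 and Theorem 6 below give $\mathrm{dw}(\overline G)\le 2^{r-1}rk$. To obtain an ordinary parity game, route the $a$-labelled edges leaving $S$ through a new vertex $(S,a)$ that belongs to player 1 and has the colour of $S$. By Theorems 1 and 2, it suffices to check that this costs at most one more cop.

The cops follow their strategy for $\overline G$ and treat a robber on $(S,a)$ as being on $S$; his paths project to paths of $\overline G$. If he stops on $(S,a)$ while a cop lands on $S$, then the extra cop first lands on $(S,a)$ and the others stay. Unless caught, the robber runs to some $S'$ or $(S',a')$ with $S'$ unoccupied, and his two runs together project to one legal move on $\overline G$. The extra cop is lifted in the next move. This is monotone because $S$, the only predecessor of $(S,a)$, stays out of reach. □

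## 4 From one robber to many

### 4.1 Territories instead of strategies

The *boundary* $\partial X$ of $X\subseteq V$ is the set of vertices outside $X$ that have a predecessor in $X$. We call $X$ a *closed subset* of $Y$, written $X\sqsubseteq Y$, if $X\subseteq Y$ and no edge leads from $X$ to $Y\setminus X$. The relation $\sqsubseteq$ is transitive, and

$$X\sqsubseteq Y\quad\text{implies}\quad \partial X\subseteq\partial Y\ \text{ and }\ X\cap Z\sqsubseteq Y\cap Z\ \text{ for all } Z. \tag{1}$$

A set $R\subseteq T$ *generates* $T$ if every vertex of $T$ is reachable from $R$ inside $T$.

A *$(k,r)$-system* is a family $\mathcal F$ of subsets of $V$ with the following properties.

**(Sub)** $V\in\mathcal F$, and closed subsets of members of $\mathcal F$ are in $\mathcal F$.

**(Bound)** $|\partial T|\le k$ for all $T\in\mathcal F$.

**(Del)** If a nonempty $T\in\mathcal F$ is generated by at most $r$ vertices, then $|\partial T|<k$ and $T-x\in\mathcal F$ for some $x\in T$.

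The next lemma says that the cops lose nothing by guarding just the boundary of the territory and taking one new vertex per round.

**Lemma 5.** *We have $\mathrm{dw}_r(G)\le k$ if and only if $G$ has a $(k,r)$-system.*

*Proof.* Given a $(k,r)$-system $\mathcal F$, the cops keep the territory in $\mathcal F$. Initially it is a closed subset of $V$. At a position $(U,R)$ with $R\neq\emptyset$, the territory $T$ is generated by $R$. The cops take $x$ from (Del) and announce $U'=\partial T\cup\{x\}$. Since $U\cap U'=\partial T$, the robbers cannot leave $T$, so the move is monotone. The new territory is a closed subset of $T-x$. It is therefore in $\mathcal F$ and smaller than $T$, so the cops win.

Conversely, let $\mathrm{dw}_r(G)\le k$. Call $U$ a *witness* for $T$ if $|U|\le k$, $\partial T\subseteq U\subseteq V\setminus T$, and the cops win from all positions $(U,R)$ with $R\subseteq T$. Let $\mathcal F$ consist of the sets that have a witness. Then (Bound) is clear. So is (Sub), because $\emptyset$ is a witness for $V$, and a witness for $T$ is one for every closed subset of $T$.

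For (Del), let $R$ generate a nonempty $T\in\mathcal F$, with $|R|\le r$. Choose a witness $U$ for $T$ such that the cops can force a win from $(U,R)$ in as few rounds as possible, and let $U'$ be their first move in doing so. The robbers can reach all of $T$, so monotonicity gives $\partial T\subseteq U'$. They may also answer with any position $(U',R')$ with $R'\subseteq T\setminus U'$. The cops therefore win from all these positions, and in fewer rounds.

If $U'$ were disjoint from $T$, it would be a better witness than $U$. So there is $x\in T\cap U'$. Then $\partial T\cup\{x\}\subseteq U'$, which gives $|\partial T|<k$. Moreover, $\partial T\cup\{x\}$ is a witness for $T-x$: against robbers in $T-x$ the cops announce $U'$, which lifts no cop and leaves the robbers in $T\setminus U'$. □

### 4.2 Layered territories

**Theorem 6.** *If $\mathrm{dw}(G)\le k$, then $\mathrm{dw}_r(G)\le r\cdot k$.*

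By Lemma 5, we may fix a $(k,1)$-system $\mathcal F$, and it suffices to construct an $(rk,r)$-system. For $C,D\in\mathcal F$, we call $C\to D$ a *step* if it is

- a *restriction*: $D$ is a proper closed subset of $C$, or
- a *deletion*: $|\partial C|<k$ and $D=C-x$ for some $x\in C$.

Write $C\succeq D$ if a sequence of zero or more steps leads from $C$ to $D$. This is a partial order on $\mathcal F$, and $C\succeq D$ implies $C\supseteq D$.

A *layering* of $T\subseteq V$ is a list of $s\le r$ pairs $(C_1,X_1),\dots,(C_s,X_s)$ such that

$$T=X_1\cup\dots\cup X_s,\qquad X_i\sqsubseteq C_i\in\mathcal F\ \text{ for all } i,$$

and any two of the $C_i$ are comparable under $\succeq$. The $X_i$ are the *layers* and the $C_i$ their *frames*. Layers may overlap and frames may coincide. A set is *layered* if it has a layering. We show that the layered sets form an $(rk,r)$-system.

**Lemma 7.** *The set $V$ is layered. If $T$ is layered, then so is every closed subset of $T$, and $|\partial T|\le rk$.*

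*Proof.* The single pair $(V,V)$ is a layering of $V$. Take a layering of $T$. If $T'\sqsubseteq T$, then $T'\cap X_i\sqsubseteq X_i\sqsubseteq C_i$ by (1), so the pairs $(C_i,T'\cap X_i)$ form a layering of $T'$. Again by (1),

$$\partial T\subseteq\bigcup_i\partial X_i\subseteq\bigcup_i\partial C_i, \tag{2}$$

and each $\partial C_i$ has at most $k$ elements. □

It remains to establish (Del).

**Lemma 8.** *Let $T\ne\emptyset$ be layered and generated by a set $R$ with $|R|\le r$. Then $|\partial T|<rk$, and $T-x$ is layered for some $x\in T$.*

*Proof.* Choose a layering of $T$ of least *weight*

$$\sum_{i=1}^s3^{|C_i|+|X_i|},$$

numbered so that $C_1\succeq\dots\succeq C_s$. No layer is empty, since an empty layer could be dropped. Also $X_s=C_s$, since otherwise $C_s\to X_s$ is a step and $X_s$ could serve as its own frame.

Call a step $C_i\to D$ *admissible* if it skips no frame, that is, if for every $j$ we have $C_j\succeq C_i$ or $D\succeq C_j$. Every frame has an admissible step. Indeed, if $C_i=C_s$, then all steps from $C_i$ are admissible, for instance $C_i\to\emptyset$. Otherwise take the first step of a sequence leading from $C_i$ to the next strictly smaller frame.

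For an admissible step $C_i\to D$, let

$$P=X_i\setminus\Bigl(D\cup\bigcup_{j\ne i}X_j\Bigr).$$

By (1) and admissibility, replacing $(C_i,X_i)$ with $(D,X_i\cap D)$ gives a layering of $T\setminus P$. Its weight is smaller, so $P\ne\emptyset$.

*If the step is a deletion, the lemma follows.* For if $D=C_i-x$, then $P=\{x\}$, so $T-x$ is layered. Since $|\partial C_i|<k$, (2) gives $|\partial T|<rk$.

*If the step is a restriction, then $P$ contains a vertex of $R$.* As $R$ generates $T$, it suffices to show that every edge $(u,w)$ with $u\in T$ and $w\in P$ has $u\in P$. We have $w\in C_i\setminus D$ and $D\sqsubseteq C_i$, so $u\notin D$. Suppose that $u\in X_j$ for some $j\neq i$. Then $C_j\not\subseteq D$, so admissibility gives $C_j\supseteq C_i$ and hence $w\in C_j$. Since $X_j\sqsubseteq C_j$, we get $w\in X_j$, contrary to $w\in P$. Thus $u\in P$.

Now assume, for a contradiction, that no admissible step is a deletion. By (Del) for $\mathcal F$, the nonempty set $C_s$ is then not generated by a single vertex. Hence $X_s=C_s=A\cup B$ for two proper closed subsets $A,B$ of $C_s$: split a minimal generating set into two nonempty parts and take the vertices that each part reaches inside $C_s$. If $s<r$, we could lower the weight by replacing $(C_s,X_s)$ with the two pairs $(C_s,A)$ and $(C_s,B)$, each of which weighs at most a third as much. So $s=r$.

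By the claim on restrictions, every layer contains a vertex of $R$ that lies in no other layer. Applied to the steps $C_s\to A$ and $C_s\to B$, the claim gives such a vertex in $X_s\setminus A$ and such a vertex in $X_s\setminus B$. These two are distinct because $X_s=A\cup B$. Hence $|R|\ge r+1$, a contradiction. □

By Lemmas 7 and 8, the layered sets form an $(rk,r)$-system. Lemma 5 now gives $\mathrm{dw}_r(G)\le rk$, which proves Theorem 6. □
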